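\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Bir}{Bir}

\begin{document}

\title[Pseudonorms and Torelli type theorems]{Pseudonorms of uniruled varieties and their Torelli type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Fano variety $X$ and an integer $m\geq 1$, the space $H^0(X,-mK_X)$ carries a canonical pseudonorm.
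It is given by an integral with negative exponent if $m\geq2$, and by the Hodge norm of the anticanonical Calabi-Yau divisors if $m=1$.
We prove that this pseudonorm determines $X$ whenever $-mK_X$ is very ample, and that its germ at one point is enough.
For Fano manifolds of dimension $n$ every $m\geq n(n+3)/2$ works, and $m=1$ works if $n\leq 3$ and $|-K_X|$ is free.
The variety is recovered by a Fourier transform.
In the second part we treat arbitrary projective varieties.
We show that the pseudonormed space of integrable rational $m$-canonical forms is a complete birational invariant for each $m\geq 2$,
and that isometric embeddings of these spaces detect dominant rational maps.
This carries the Torelli problem of the pseudonorm program of Chi and Yau over to negative Kodaira dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By a classical theorem of Royden \cite{Roy71}, a compact Riemann surface of genus at least two can be recovered from the space of its holomorphic quadratic differentials with the $L^1$ norm.
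Chi and Yau \cite{CY08} proposed to classify projective varieties in the same way, by the spaces $H^0(X,mK_X)$ with their $L^{2/m}$ pseudonorms.
The first problem of their program is the Torelli problem: does a linear isometry of pseudonormed spaces come from a map of the varieties?
For a uniruled variety all the spaces $H^0(X,mK_X)$ are zero, so other spaces are needed.
In this paper we solve the Torelli problem for two such spaces.
One gives a biregular theorem for Fano varieties, and the other gives a birational theorem for all varieties.

We first fix some notation.
Varieties are complex, irreducible and of positive dimension, and $d\lambda$ denotes Lebesgue measure.
Let $k\neq 0$ be an integer and let $\phi$ be a rational section of $kK_X$.
If $\phi=f(dz_1\wedge\cdots\wedge dz_n)^{\otimes k}$ in local coordinates on the smooth locus $X_{\rm reg}$, then
$$|\phi|^{2/k}:=|f|^{2/k}d\lambda$$
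is a measure which does not depend on the coordinates.

Let $X$ be a normal projective variety and put $V_m(X):=H^0(X_{\rm reg},-mK_X)$.
For $s\in V_m(X)$ we set
$$
I(s):=\int_{X_{\rm reg}}|s|^{-2/m}\quad (m\geq 2),\qquad
I(s):=\int_{D_s}\Big|\Res\frac1s\Big|^2\quad (m=1).
$$
Here $D_s$ is the set of points of $X_{\rm reg}$ at which $s=0$ and $ds\neq0$, and $\Res$ is the Poincar\'e residue.
The \emph{anticanonical pseudonorm} is
$$\|s\|:=I(s)^{-m/2}\in[0,+\infty].$$
It satisfies $\|cs\|=|c|\|s\|$ for $c\in\mc^*$.
A linear isomorphism $T:W_1\ra W_2$ between subspaces $W_i\subset V_m(X_i)$ is called a \emph{local isometry}
if $\|Ts\|=\|s\|$ for all $s$ in some subset of $W_1$ of positive Lebesgue measure.

A \emph{Fano variety} is a normal projective variety with log terminal singularities and ample anticanonical class.
An isomorphism $F:X_1\ra X_2$ induces a map $F_*:V_m(X_1)\ra V_m(X_2)$ which preserves the pseudonorms.
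Our first result is the converse.

\begin{thm}\label{thm-intro:fano}
Let $X_1$ and $X_2$ be Fano varieties and let $m\geq1$. Assume that
\begin{itemize}
\item[(1)] $-mK_{X_1}$ and $-mK_{X_2}$ are very ample Cartier divisors, and
\item[(2)] $T:V_m(X_1)\ra V_m(X_2)$ is a local isometry.
\end{itemize}
Then $T=cF_*$ for a unique isomorphism $F:X_1\ra X_2$ and a constant $c$ with $|c|=1$.
\end{thm}

The dimensions of $X_1$ and $X_2$ are not assumed to be equal.
When $m=1$ and $X$ is smooth, $-\log I$ is the usual potential of the Weil-Petersson form of the family of anticanonical Calabi-Yau divisors.
So this potential, as a function on the vector space $V_1(X)$, determines the ambient manifold.

Theorem \ref{thm-intro:fano} follows from a statement about linear subsystems on arbitrary normal varieties.

\begin{defn}\label{def:admissible}
Let $W\subset V_m(X)$ be a subspace with a basis $s_0,\dots,s_N$, where $N\geq1$.
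Write $s_j=f_j(dz_1\wedge\cdots\wedge dz_n)^{\otimes(-m)}$ locally, and let
$$\sigma:=\big(|f_0|^2+\cdots+|f_N|^2\big)^{-1/m}d\lambda.$$
We call $W$ \emph{admissible} if it has no fixed divisor and $\sigma(X_{\rm reg})<\infty$.
We call $W$ \emph{free} if $mK_X$ is Cartier and $W$ has no base point on $X$.
\end{defn}

These conditions do not depend on the basis.
On a Fano variety a free subspace is admissible, since log terminality means that $|\phi|^{2/m}$ is locally integrable for a local generator $\phi$ of $mK_X$.
We denote by $\Phi_W:X\dra\mP^N$ the map $[s_0:\cdots:s_N]$ and by $Y_W$ the closure of its image.

\begin{thm}\label{thm-intro:subspace}
Let $X_1$ and $X_2$ be normal projective varieties and let $W_i\subset V_m(X_i)$ be admissible subspaces such that $\Phi_{W_i}:X_i\dra Y_{W_i}$ is birational, $i=1,2$.
Then every local isometry $T:W_1\ra W_2$ equals $cF_*$ for a unique birational map $F:X_1\dra X_2$ and a constant $c$ with $|c|=1$.
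If the $X_i$ are Fano varieties and the $W_i$ are free, then $F$ is an isomorphism.
\end{thm}

For instance, in Theorem \ref{thm-intro:fano} it is enough to know the pseudonorm on a general subspace of dimension $\dim X+2$.
For Fano manifolds the birationality assumption can be weakened.

\begin{thm}\label{thm-intro:galois}
Let $X_1$ and $X_2$ be Fano manifolds and let $W_i\subset V_m(X_i)$ be free subspaces.
Assume that the field extension $\mc(X_1)/\mc(Y_{W_1})$ is Galois.
Then every local isometry $T:W_1\ra W_2$ equals $cF_*$ for an isomorphism $F:X_1\ra X_2$ and a constant $c$ with $|c|=1$.
\end{thm}

This leads to values of $m$ that depend only on the dimension.

\begin{cor}\label{cor-intro:effective}
Let $X_1$ and $X_2$ be Fano manifolds of dimension at most $n$. Assume that either
\begin{itemize}
\item[(1)] $m\geq n(n+3)/2$, or
\item[(2)] $n\leq3$, $m=1$, and $|-K_{X_1}|$ and $|-K_{X_2}|$ are free.
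\end{itemize}
Then every local isometry $V_m(X_1)\ra V_m(X_2)$ is induced, up to a constant of modulus one, by an isomorphism $X_1\ra X_2$.
\end{cor}

Case (2) covers the del Pezzo surfaces of degree at least two and all but two deformation families of smooth Fano threefolds (see \cite{IP99}).

Chi and Yau also asked for a way to construct a model of the variety from its pseudonorm.
In our setting there is an explicit one.
Identify $W$ with $\mc^{N+1}$ by $a\mapsto s_a:=\sum a_js_j$, and write $I(a)$ for $I(s_a)$.

\begin{thm}\label{thm-intro:inversion}
Let $W\subset V_m(X)$ be admissible.
Then $I$ is locally integrable and tempered on $W$, and its Fourier transform is a positive measure whose support is the affine cone over $Y_W$.
A homogeneous polynomial $P$ vanishes on $Y_W$ if and only if
$$P\Big(\frac{\partial}{\partial a_0},\dots,\frac{\partial}{\partial a_N}\Big)I=0$$
in the sense of distributions on $W$.
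\end{thm}

The second part of the paper concerns birational classification, for which anticanonical sections are not suitable.
For a projective variety $X$ and $m\geq2$, let $Q_m(X)$ be the space of all rational sections $\phi$ of $mK_X$ with
$$\|\phi\|:=\Big(\int_{X_{\rm reg}}|\phi|^{2/m}\Big)^{m/2}<\infty .$$
The position of the poles is not prescribed, so this pseudonormed space is a birational invariant.
An \emph{isometric embedding} is a $\mc$-linear map that preserves the pseudonorm.

\begin{thm}\label{thm-intro:birational}
Let $X_1$ and $X_2$ be projective varieties and let $m\geq2$.
\begin{itemize}
\item[(1)] There is an isometric embedding $Q_m(X_1)\ra Q_m(X_2)$ if and only if there is a dominant rational map $X_2\dra X_1$.
\item[(2)] If $\dim X_1=\dim X_2$, every such embedding equals $cF^*$ for a unique dominant rational map $F:X_2\dra X_1$, with $|c|=(\deg F)^{-m/2}$.
\item[(3)] A surjective isometric embedding equals $cF^*$ with $F$ birational and $|c|=1$.
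\end{itemize}
\end{thm}

In particular, an $n$-dimensional variety $X$ is rational if and only if the normed spaces $Q_2(X)$ and $Q_2(\mP^n)$ are linearly isometric.

Royden's theorem was extended to punctured surfaces by Earle and Kra \cite{EK74} and to arbitrary Riemann surfaces by Markovic \cite{Mar03}, with a few exceptions of low complexity.
For varieties of general type, Torelli type theorems for $H^0(X,mK_X)$ were proved by Chi and Yau \cite{CY08}, Chi \cite{Chi16} and Antonakoudis \cite{Ant14};
see \cite{Yau15} for an account of the whole program.
Isometric embeddings between spaces of quadratic differentials on surfaces of finite type were classified by Gekhtman and Greenfield \cite{GG19}.
Volume forms of the type $|s|^{-2/m}$ play a central role in Berman's probabilistic approach to K\"ahler-Einstein metrics \cite{Ber18}.
The fact that the equations of $Y_W$ give differential equations for the periods of Calabi-Yau divisors is part of the tautological systems of Lian and Yau \cite{LY13}.

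The idea of recovering a variety from a pseudonorm by first recovering a measure is due to Markovic \cite{Mar03}, and it was used in higher dimension in \cite{Ant14}.
It rests on Rudin's equimeasurability theorem \cite{Rud76}.
The proof of Theorem \ref{thm-intro:birational} follows this route and ends with an argument from \cite{GG19}.
Rudin's theorem requires a positive exponent, so it does not apply to anticanonical pseudonorms.
There we use the Fourier transform, in the manner of the method of potentials of Gorin and Koldobsky \cite{GK87} (see also \cite{Kol05}).
The computation includes the case $m=1$, where $I$ is a Radon transform.
Two more ingredients are needed.
We express $I$ by periods, which shows that a local isometry preserves the pseudonorm almost everywhere.
For Theorem \ref{thm-intro:galois}, we read the ramification indices of $\Phi_W$ from the recovered measure and use the simple connectedness of Fano manifolds.

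\begin{rem}
(1). The birationality in Theorem \ref{thm-intro:subspace} and the smoothness in Theorem \ref{thm-intro:galois} cannot simply be omitted.
Let $\pi:\mP^2\ra X$ be the quotient by ${\rm diag}(1,\zeta,\zeta^2)$, where $\zeta$ is a primitive cube root of unity.
Take $m\geq2$ with $-mK_X$ very ample.
Since $\pi$ is unramified outside three points, $I(\pi^*s)=3I(s)$.
Hence a multiple of $\pi^*$ maps $V_m(X)$ isometrically onto a free subspace of $V_m(\mP^2)$, although the singular Fano surface $X$ is not isomorphic to $\mP^2$.

(2). We always assume that $T$ is linear.
We do not characterize the functions that occur as pseudonorms, which is the second problem of \cite{CY08}.
\end{rem}

\section{Fourier transforms of anticanonical pseudonorms}\label{sec:fourier}
In this section we prove Theorem \ref{thm-intro:inversion} and show that the pseudonorm is determined almost everywhere by its germ.
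Throughout, $X$ is a normal projective variety of dimension $n$, and $W\subset V_m(X)$ is admissible, with a fixed basis $s_0,\dots,s_N$.

\subsection{A measure on the anticanonical image}\label{subsec:measure}
Let $X^\circ$ be the complement in $X_{\rm reg}$ of the base locus of $W$.
On $X^\circ$ the map $\Phi_W$ is holomorphic and nonconstant, and $\sigma$ is a smooth positive volume form.
We define a finite measure on $\mP^N$ by
$$\mu:=(\Phi_W)_*\sigma .$$
Its support is the Euclidean closure of the constructible set $\Phi_W(X^\circ)$. Thus
\begin{equation}\label{eqn:support}
{\rm supp}\,\mu=Y_W .
\end{equation}

Write $a\cdot\xi=\sum a_j\xi_j$.
Points of $\mP^N$ will be written as $[u]$ with $u\in\mc^{N+1}$ a unit vector.
For a function $\psi$ on $\mc^{N+1}$ and $w\in\mc$, let
$$R_u\psi(w):=\int_{\{a\cdot u=w\}}\psi\,d\lambda$$
be its integral over a complex affine hyperplane.
We put
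$$
K\psi([u]):=\int_{\mc}|w|^{-2/m}R_u\psi(w)\,d\lambda(w)\quad(m\geq2),\qquad
K\psi([u]):=R_u\psi(0)\quad(m=1).
$$

\begin{lem}\label{lem:fubini}
If $\psi$ is continuous and $|\psi(a)|\leq C(1+|a|)^{-2N-3}$, then $I\psi$ is integrable and
$$\int_{\mc^{N+1}}I\psi\,d\lambda=\int_{\mP^N}K\psi\,d\mu .$$
In particular $I$ is locally integrable and tempered.
\end{lem}

\begin{proof}
The function $K|\psi|$ is bounded on $\mP^N$; for $m\geq2$ this uses that $|w|^{-2/m}$ is locally integrable on $\mc$.
So it suffices to prove the identity for $\psi\geq0$.

Let $m\geq2$. At a point $x\in X^\circ$ with $\Phi_W(x)=[u]$ we have $|s_a|^{-2/m}=|a\cdot u|^{-2/m}\sigma$.
The identity follows from Tonelli's theorem.

Let $m=1$. The incidence variety
$$Z:=\{(a,x)\in\mc^{N+1}\times X^\circ:\ s_a(x)=0\}$$
is a vector bundle over $X^\circ$, hence a connected manifold.
With $f=(f_0,\dots,f_N)$ as in Definition \ref{def:admissible}, it carries the holomorphic form of top degree
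$$\Theta:=\Res\frac{da_0\wedge\cdots\wedge da_N\wedge dz_1\wedge\cdots\wedge dz_n}{a\cdot f(z)} .$$
We compute $\int_Z\psi(a)|\Theta|^2$ in two ways.

First project $Z$ to $X^\circ$.
For fixed $z$, a unitary change of the variables $a$ turns $a\cdot f(z)$ into $|f(z)|a_0$.
So the residue induces the measure $|f(z)|^{-2}d\lambda$ on the hyperplane $a\cdot f(z)=0$.
Since $\sigma=|f|^{-2}d\lambda$, the integral equals $\int K\psi\,d\mu$.

Next project $Z$ to $\mc^{N+1}$.
Let $Z'\subset Z$ be the Zariski open set where $ds_a(x)\neq0$.
It is nonempty because $\Phi_W$ is nonconstant, so it has full measure.
Near a point where $a\cdot\partial f/\partial z_1\neq0$, the functions $a,z_2,\dots,z_n$ are coordinates on $Z$, and
$$\Theta=\pm\, da_0\wedge\cdots\wedge da_N\wedge\frac{dz_2\wedge\cdots\wedge dz_n}{a\cdot\partial f/\partial z_1}.$$
The last factor is $\Res(1/s_a)$.
The fiber of $Z'$ over $a$ is $D_{s_a}\cap X^\circ$, which has full measure in $D_{s_a}$ because $W$ has no fixed divisor.
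Hence the integral also equals $\int I\psi\,d\lambda$.
\end{proof}

\subsection{The inversion formula}\label{subsec:inversion}
For a Schwartz function $\chi$ on $\mc^{N+1}$ we write
$$\widehat\chi(a):=\int_{\mc^{N+1}}\chi(\xi)e^{2\pi i\re(a\cdot\xi)}d\lambda(\xi).$$
The Fourier transform of $I$ is the distribution $\chi\mapsto\int I\widehat\chi\,d\lambda$.

\begin{prop}\label{prop:inversion}
There is a constant $c_m>0$, depending only on $m$, such that for every Schwartz function $\chi$
\begin{equation}\label{eqn:inversion}
\int_{\mc^{N+1}}I\widehat\chi\,d\lambda=c_m\int_{\mP^N}\int_{\mc}\chi(tu)|t|^{2/m-2}d\lambda(t)\,d\mu([u]).
\end{equation}
Consequently $\mu$ is determined by the values of $I$ outside any set of measure zero.
\end{prop}

\begin{proof}
Let $\psi=\widehat\chi$ and fix a unit vector $u$.
The function $R_u\psi$ is a Schwartz function on $\mc$, and by Fourier inversion on $\mc^{N+1}$
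$$\int_{\mc}R_u\psi(w)e^{-2\pi i\re(wt)}d\lambda(w)=\int_{\mc^{N+1}}\psi(a)e^{-2\pi i\re(a\cdot tu)}d\lambda(a)=\chi(tu).$$
If $m=1$, Fourier inversion on $\mc$ gives $K\psi([u])=\int\chi(tu)\,d\lambda(t)$, and we put $c_1=1$.
If $m\geq2$, the Fourier transform of the Riesz kernel $|w|^{-2/m}$ on $\mc$ is $c_m|t|^{2/m-2}$, where
$$c_m=\pi^{2/m-1}\,\Gamma(1-1/m)/\Gamma(1/m)$$
(see \cite[Chapter V, \S1]{Ste70}).
In both cases
$$K\psi([u])=c_m\int_\mc\chi(tu)|t|^{2/m-2}d\lambda(t),$$
and \eqref{eqn:inversion} follows from Lemma \ref{lem:fubini}.

Now fix a nonzero smooth function $\rho\geq0$ with compact support in $(0,\infty)$.
For a smooth function $h$ on $\mP^N$, take $\chi(\xi)=\rho(|\xi|)h([\xi])$.
The right hand side of \eqref{eqn:inversion} is then $\int h\,d\mu$ times a positive constant that depends only on $m$ and $\rho$.
This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro:inversion}]
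By Lemma \ref{lem:fubini}, $I$ is locally integrable and tempered.
By \eqref{eqn:inversion}, its Fourier transform is a positive measure $\nu$.
By \eqref{eqn:support}, the support of $\nu$ is the affine cone over $Y_W$.
If $P$ is homogeneous of degree $d$, then $P(\partial/\partial a)\widehat\chi=(\pi i)^d\,\widehat{P\chi}$.
Hence $P(\partial/\partial a)I=0$ if and only if $P\nu=0$, that is, if and only if $P$ vanishes on the support of $\nu$.
\end{proof}

\subsection{Real analyticity and local isometries}\label{subsec:analytic}

\begin{lem}\label{lem:analytic}
The function $I$ is finite and real analytic on a nonempty Zariski open subset of $W$.
\end{lem}

\begin{proof}
We first write $I$ as a fiber integral
\begin{equation}\label{eqn:fiber}
mI(a)=\int_{\pi^{-1}(a)}|\omega_a|^2\qquad(a\neq0),
\end{equation}
where $\pi:M\ra W$ is a smooth morphism of relative dimension $d$, the manifold $M$ is quasi-projective and possibly disconnected, and $\omega$ is a regular relative $d$-form.
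If $m=1$, take $M=Z'$ from the proof of Lemma \ref{lem:fubini}, with $\omega_a=\Res(1/s_a)$ and $d=n-1$.
If $m\geq2$, take
$$M:=\{(a,x,\theta):\ x\in X^\circ,\ \theta\in K_{X,x},\ s_a(x)\theta^{\otimes m}=1\},$$
with $\omega$ the tautological form $\theta$ and $d=n$.
In this case $\pi^{-1}(a)$ is an unramified $m$-sheeted covering of $X^\circ\cap\{s_a\neq0\}$, and $|\omega_a|^2$ is the pull back of $|s_a|^{-2/m}$.

By resolution of singularities, $M$ is a dense Zariski open subset of a manifold $\overline M$ to which $\pi$ extends as a projective morphism.
Over a nonempty Zariski open set $U\subset W\setminus\{0\}$, this morphism is smooth and each $\pi^{-1}(a)$ is dense in the compact fiber $\overline M_a$.
There $\omega$ is a rational section of the relative canonical bundle.
If a component of its polar divisor dominated $U$, then $\omega_a$ would have a pole on $\overline M_a$ for general $a$.
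The integral \eqref{eqn:fiber} would then diverge for general $a$, contrary to Lemma \ref{lem:fubini}.
After shrinking $U$ we may therefore assume that $\omega$ has no pole over $U$.

Over a ball in $U$, identify the spaces $H^d(\overline M_a,\mc)$ with each other by a smooth trivialization of the family.
The class $[\omega_a]$ depends holomorphically on $a$, and the cup product does not depend on $a$.
By \eqref{eqn:fiber}, $I(a)$ is a constant multiple of $[\omega_a]\cup\overline{[\omega_a]}$.
So $I$ is real analytic on $U$.
\end{proof}

The next statement is what we need from this section.

\begin{prop}\label{prop:same measure}
Let $W_i\subset V_m(X_i)$, $i=1,2$, be admissible and let $T:W_1\ra W_2$ be a local isometry.
Choose a basis $s_0,\dots,s_N$ of $W_1$, and use the basis $t_j:=Ts_j$ of $W_2$.
Let $\Phi_i$, $\sigma_i$, $\mu_i$ be the corresponding maps and measures.
Then $\mu_1=\mu_2$ and $Y_{W_1}=Y_{W_2}$.
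\end{prop}

\begin{proof}
By Lemma \ref{lem:analytic}, the function $I(Ts)-I(s)$ is real analytic on a nonempty Zariski open subset of $W_1$, and such a set is connected.
The function vanishes on a set of positive measure, hence on the whole Zariski open set.
Proposition \ref{prop:inversion} gives $\mu_1=\mu_2$, and \eqref{eqn:support} gives $Y_{W_1}=Y_{W_2}$.
\end{proof}

\section{Torelli type theorems for Fano varieties}\label{sec:fano}
We keep the notation of Proposition \ref{prop:same measure}, and write $\mu$ for the common measure and $Y$ for the common image.

\subsection{Birational linear systems}

\begin{proof}[Proof of Theorem \ref{thm-intro:subspace}]
Both maps $\Phi_i:X_i\dra Y$ are birational.
So $\dim X_1=\dim X_2$, and $F:=\Phi_2^{-1}\circ\Phi_1$ is birational.
Since $\Phi_2\circ F=\Phi_1$, there is a rational function $h$ on $X_1$ with
$$F^*t_j=hs_j,\qquad j=0,\dots,N.$$
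Therefore $F^*\sigma_2=|h|^{-2/m}\sigma_1$.

Choose a nonempty Zariski open set $U\subset Y$ over which both maps $\Phi_i:X_i^\circ\ra Y$ are isomorphisms.
The equality $\mu_1=\mu_2$ says that $F^*\sigma_2=\sigma_1$ on $\Phi_1^{-1}(U)$.
Thus $|h|=1$ on an open set, and $h$ is a constant $c$ of modulus one.
This means that $T=cF_*$.
Any birational map $G$ with $T=c'G_*$ satisfies $\Phi_2\circ G=\Phi_1$, so $G=F$.

Suppose finally that the $X_i$ are Fano varieties and the $W_i$ are free.
Then $\Phi_i$ is a morphism and $\Phi_i^*\mathcal O(1)=\mathcal O(-mK_{X_i})$ is ample, so $\Phi_i$ is finite.
Being also birational, $\Phi_i:X_i\ra Y$ is the normalization of $Y$.
Hence $F$ is an isomorphism.
\end{proof}

Taking $W_i=V_m(X_i)$, we obtain Theorem \ref{thm-intro:fano}.

\subsection{Galois coverings}
The following elementary fact will be used here and in \S\ref{sec:birational}.

\begin{lem}\label{lem:constant}
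If $k_1,\dots,k_d$ are holomorphic functions on a ball and $\sum|k_j|^2$ is constant, then every $k_j$ is constant.
\end{lem}

\begin{proof}
The Laplacian of $\sum_j|k_j|^2$ is $4\sum_{j,l}|\partial k_j/\partial z_l|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro:galois}]
As above, $\Phi_i:X_i\ra Y$ is finite and surjective. Let $d_i$ be its degree.
Since $W_i$ is free, $\sigma_i$ is a smooth positive volume form on all of $X_i$.
Let $U\subset Y_{\rm reg}\cap\{\xi_0\neq0\}$ be a nonempty Zariski open set over which both $\Phi_i$ are unramified.
On $U$ the measure $\mu$ is a smooth positive volume form.
We proceed in three steps.

\emph{Step 1: $\sigma_1$ is invariant under the Galois group.}
The manifold $X_1$ is the normalization of $Y$ in $\mc(X_1)$.
So the Galois group acts on $X_1$ by automorphisms, and it acts transitively on the fibers over $U$.
For $\gamma$ in this group we have $\gamma^*s_j=h_\gamma s_j$ for all $j$, with $h_\gamma$ a rational function.
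Neither the $s_j$ nor the $\gamma^*s_j$ have a common zero, so $h_\gamma$ has no zeros or poles and is constant.
Since $\gamma$ has finite order, $|h_\gamma|=1$. Hence $\gamma^*\sigma_1=\sigma_1$.

\emph{Step 2: on $\Phi_i^{-1}(U)$, the form $\sigma_i$ is a constant multiple of $\Phi_i^*\mu$.}
For $i=1$ this follows from Step 1.
For $i=2$, put $r:=(|\xi_0|^2/\sum|\xi_j|^2)^{1/m}$, so that
$$\sigma_1=(r\circ\Phi_1)|s_0|^{-2/m},\qquad\sigma_2=(r\circ\Phi_2)|t_0|^{-2/m}.$$
Let $B\subset U$ be a coordinate ball.
On the $j$-th sheet of $\Phi_1$ over $B$ we can write $|s_0|^{-2/m}=|g_j|^2d\lambda$, with $g_j$ holomorphic and nowhere zero on $B$.
In the same way $|t_0|^{-2/m}=|h_k|^2d\lambda$ on the $k$-th sheet of $\Phi_2$.
By Step 1 all the $|g_j|$ are equal, so $\mu_1=\mu_2$ gives
$$\mu=d_1r|g_1|^2d\lambda=r\sum_{k=1}^{d_2}|h_k|^2d\lambda\quad\text{on }B.$$
By Lemma \ref{lem:constant}, each $h_k/g_1$ is constant.
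On the $k$-th sheet, $\sigma_2/\Phi_2^*\mu=|h_k/g_1|^2/d_1$.
Thus this ratio is locally constant on the connected set $\Phi_2^{-1}(U)$, and it is constant.

\emph{Step 3: construction of the isomorphism.}
Let $Y'$ be the normalization of $Y$.
Let $Z$ be the normalization of $Y$ in a compositum of $\mc(X_1)$ and $\mc(X_2)$ over $\mc(Y)$, and let $q_i:Z\ra X_i$ be the induced finite morphisms.
Take a prime divisor $E\subset Z$.
Let $e$ be the ramification index of $Z\ra Y'$ along $E$, and let $e_i$ be that of $X_i\ra Y'$ along $q_i(E)$.
By Abhyankar's lemma, $e$ is the least common multiple of $e_1$ and $e_2$.

The map $q_i$ has ramification index $e/e_i$ along $E$.
So near a general point of $E$, where $E=\{w=0\}$, the density of $q_i^*\sigma_i$ is comparable to $|w|^{2(e/e_i-1)}$.
By Step 2, $q_1^*\sigma_1$ is a constant multiple of $q_2^*\sigma_2$.
Therefore $e_1=e_2=e$, and both $q_i$ are unramified along $E$.

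Since $Z$ is normal and $X_i$ is smooth, purity of the branch locus shows that $q_i$ is \'etale.
Fano manifolds are simply connected (see e.g. \cite{Tak00}), so $q_i$ is an isomorphism.
Then $F:=q_2\circ q_1^{-1}$ is an isomorphism with $\Phi_2\circ F=\Phi_1$.
As in Step 1, $F^*t_j=cs_j$ for a constant $c\neq0$.
Hence $F^*\sigma_2=|c|^{-2/m}\sigma_1$.
Both $\sigma_i$ have total mass $\mu(\mP^N)$, so $|c|=1$ and $T=cF_*$.
\end{proof}

\subsection{Effective bounds}

\begin{proof}[Proof of Corollary \ref{cor-intro:effective}]
We verify the assumptions of Theorem \ref{thm-intro:galois} for $W_i=V_m(X_i)$.

(1). Angehrn and Siu \cite{AS95} proved the following:
if $A$ is an ample line bundle on a projective manifold $X$ of dimension $n$ and $k\geq(n+1)(n+2)/2$,
then $|K_X+kA|$ is free and separates any two distinct points.
Take $A=-K_{X_i}$ and $k=m+1$.
Then $W_i$ is free and $\Phi_{W_i}$ is injective, hence birational onto its image.

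(2). Extensions of degree at most two are Galois, so it suffices to show that $\Phi=\Phi_{W_1}$ has degree at most two.
This is classical \cite{IP99}, and we recall the argument.
It is clear for $X_1=\mP^1$.
Otherwise let $C$ be the intersection of $\dim X_1-1$ general members of $|-K_{X_1}|$.
It is a smooth connected curve, and $\deg\Phi=\deg\Phi|_C$.
By the Kodaira vanishing theorem, $W_1$ restricts onto the complete linear system of $-K_{X_1}|_C$.
If $\dim X_1=2$, this is a complete system of degree at least two on an elliptic curve.
If $\dim X_1=3$, it is the canonical system of a curve of genus at least two.
In both cases it defines a map of degree one or two.
\end{proof}

\section{Torelli type theorems for rational pluricanonical forms}\label{sec:birational}
This section contains the proof of Theorem \ref{thm-intro:birational}. We fix $m\geq2$.
Since $Q_m(X)$ is a birational invariant, all varieties may be assumed smooth.

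\subsection{Two preparatory lemmas}
The first lemma shows that $Q_m(X)$ is large, whatever the Kodaira dimension of $X$.

\begin{lem}\label{lem:enough forms}
For any $f_1,\dots,f_N\in\mc(X)$ there is a nonzero $\phi_0\in Q_m(X)$ such that $f_j\phi_0\in Q_m(X)$ for all $j$.
\end{lem}

\begin{proof}
Let $D$ be the sum of the polar divisors of the $f_j$.
Choose a smooth divisor $E$ so ample that $mK_X+E-D$ has a nonzero section $\phi_0$.
Then $\phi_0$ and the $f_j\phi_0$ are rational $m$-canonical forms with at most a simple pole along $E$ and no other pole.
They belong to $Q_m(X)$ because $|w|^{-2/m}$ is locally integrable on $\mc$.
\end{proof}

The second lemma is Rudin's equimeasurability theorem.

\begin{lem}[\cite{Rud76}]\label{lem:rudin}
Let $p>0$ be a real number which is not an even integer, and let $\nu_1,\nu_2$ be finite positive measures.
Let $\alpha$ and $\beta$ be $\mc^N$-valued functions with components in $L^p(\nu_1)$ and $L^p(\nu_2)$ respectively.
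If
$$\int|1+a\cdot\alpha|^pd\nu_1=\int|1+a\cdot\beta|^pd\nu_2\qquad\text{for all }a\in\mc^N,$$
then $\alpha_*\nu_1=\beta_*\nu_2$.
\end{lem}

\subsection{Isometric embeddings and dominant maps}

\begin{prop}\label{prop:dominant}
Let $T:Q_m(X_1)\ra Q_m(X_2)$ be an isometric embedding.
There is a unique dominant rational map $F:X_2\dra X_1$ such that
\begin{equation}\label{eqn:ratios}
T\phi/T\psi=F^*(\phi/\psi)\qquad\text{for all }\phi,\psi\in Q_m(X_1),\ \psi\neq0 .
\end{equation}
Moreover $F_*|T\phi|^{2/m}=|\phi|^{2/m}$ for all $\phi\in Q_m(X_1)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:enough forms} there are $\phi_0,\dots,\phi_N\in Q_m(X_1)$ whose quotients $\phi_j/\phi_0$ generate the field $\mc(X_1)$.
This already gives the uniqueness.
Consider the rational maps
$$\alpha:=\Big(\frac{\phi_1}{\phi_0},\dots,\frac{\phi_N}{\phi_0}\Big),\qquad
\beta:=\Big(\frac{T\phi_1}{T\phi_0},\dots,\frac{T\phi_N}{T\phi_0}\Big)$$
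and the finite measures $\nu_1:=|\phi_0|^{2/m}$ and $\nu_2:=|T\phi_0|^{2/m}$.
Since $T$ preserves the pseudonorm of $\phi_0+\sum a_j\phi_j$, Lemma \ref{lem:rudin} with $p=2/m$ gives $\alpha_*\nu_1=\beta_*\nu_2$.
Comparing supports, we see that the images of $\alpha$ and $\beta$ have the same closure $Y\subset\mc^N$.
The map $\alpha:X_1\dra Y$ is birational.
So $F:=\alpha^{-1}\circ\beta$ is a dominant rational map, and $F_*\nu_2=\nu_1$.

Let $\phi\in Q_m(X_1)$, and repeat the argument with $\phi_0,\dots,\phi_N,\phi$.
It shows that the image of $(\beta,T\phi/T\phi_0)$ lies in the closure of the image of $(\alpha,\phi/\phi_0)$.
Over a nonempty Zariski open subset of $Y$, that closure is the graph of $(\phi/\phi_0)\circ\alpha^{-1}$.
Hence $T\phi/T\phi_0=F^*(\phi/\phi_0)$, which implies \eqref{eqn:ratios}.
Multiplying $F_*\nu_2=\nu_1$ by $|\phi/\phi_0|^{2/m}$ gives the last assertion.
\end{proof}

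\begin{proof}[Proof of Theorem \ref{thm-intro:birational}]
(1). One direction is Proposition \ref{prop:dominant}.
Conversely, let $F:X_2\dra X_1$ be dominant and let $k=\dim X_2-\dim X_1$.
If $k=0$, then $(\deg F)^{-m/2}F^*$ is an isometric embedding, by the change of variables formula.
If $k>0$, a transcendence basis of $\mc(X_2)$ over $\mc(X_1)$ gives a generically finite dominant map $X_2\dra X_1\times\mP^k$.
So $Q_m(X_1\times\mP^k)$ embeds isometrically in $Q_m(X_2)$.
By Lemma \ref{lem:enough forms} there is $\eta\in Q_m(\mP^k)$ with $\|\eta\|=1$.
By Fubini's theorem, $\phi\mapsto\phi\boxtimes\eta$ embeds $Q_m(X_1)$ isometrically in $Q_m(X_1\times\mP^k)$.

(2). The map $F$ of Proposition \ref{prop:dominant} is now generically finite, say of degree $d$.
By \eqref{eqn:ratios}, there is a nonzero rational function $g$ on $X_2$ with $T\phi=gF^*\phi$ for all $\phi$.
Let $B$ be a small ball around a general point of $X_1$, and let $x_1,\dots,x_d:B\ra X_2$ be the inverse branches of $F$.
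The identity $F_*|T\phi|^{2/m}=|\phi|^{2/m}$ becomes
$$\sum_{j=1}^d|g\circ x_j|^{2/m}=1\quad\text{on }B.$$
The functions $g\circ x_j$ have no zeros or poles on $B$, so they have holomorphic $m$-th roots.
By Lemma \ref{lem:constant} these roots are constant.
Thus $g$ is a constant $c$ with $d|c|^{2/m}=1$.
The uniqueness of $F$ follows from that in Proposition \ref{prop:dominant}.

(3). Applying (1) to $T$ and to $T^{-1}$, we get $\dim X_1=\dim X_2$. So $T=cF^*$ by (2).
By Lemma \ref{lem:enough forms}, every rational function on $X_2$ is a quotient of two elements of $Q_m(X_2)$.
As $T$ is onto, such a quotient lies in $F^*\mc(X_1)$.
Hence $F$ is birational and $|c|=1$.
\end{proof}

\subsection{Application to rationality}
We take one of the two varieties in Theorem \ref{thm-intro:birational} to be a projective space, or take them equal.

\begin{cor}\label{cor:rational}
Let $X$ be a projective variety of dimension $n$ and let $m\geq2$.
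\begin{itemize}
\item[(1)] $X$ is unirational if and only if $Q_m(X)$ embeds isometrically in $Q_m(\mP^n)$.
\item[(2)] $X$ is rational if and only if there is a linear isometry of $Q_m(X)$ onto $Q_m(\mP^n)$.
\item[(3)] The map $(c,F)\mapsto c\,(F^{-1})^*$ is an isomorphism from $U(1)\times\Bir(X)$ onto the group of surjective linear isometries of $Q_m(X)$.
\end{itemize}
\end{cor}

\end{document}
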